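\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype,enumitem,float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\floatstyle{boxed}
\newfloat{algobox}{t}{loa}
\floatname{algobox}{Algorithm}

\newcommand{\opt}{\operatorname{opt}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{Packing in Random-Order Streams:\\
The Optimal Ratio and a One-Pass Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study packing linear programs with $n$ constraints whose columns are
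streamed in a uniformly random order, and we determine the optimal
approximation ratio for every fixed number of passes. For one pass it
is $1-1/e$. For $p$ passes it is $1-1/U(p)$, where $U(p)$ is the
expected number of independent uniform $[0,1]$ variables needed for
their sum to exceed $p$. A polynomial-time algorithm approaches this
ratio while storing a near-linear number of columns, with no assumption
on sparsity or capacities. Any constant improvement requires space
exponential in $n$.

Farhadi, Hajiaghayi, and Mahdavi recently showed that maximum-weight
matching has a one-pass approximation scheme in this model. We give such
a scheme for every packing program whose columns have a bounded number
of nonzero entries of comparable size. Neither condition can be dropped:
with unequal capacities, three entries per column already rule out a
scheme. The optimal ratio comes from a renewal inequality, which secret
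sharing makes tight. The scheme simulates a constant number of greedy
passes inside a short prefix of the stream.
\end{abstract}

\section{Introduction}
Packing linear programs are the common language of matching, allocation,
and flow. A \emph{packing LP} has $n$ rows, each a resource of capacity
one. A column $e$ has a value $w_e>0$ and a nonzero consumption vector
$a_e\in\mathbb R_{\ge0}^n$, and the optimum is
\[
 \omega=\max\Big\{\sum_e w_ex_e:\ \sum_e x_ea_e\le\one,\ x\ge0\Big\}.
\]
In the streaming model the columns are read one by one. The algorithm
may keep roughly $n$ of them, which is the size of a basic solution. For
bipartite matching this is the semi-streaming model~\cite{fkmsz}.

For matching, the effect of the arrival order on one pass is now known.
If an adversary picks the order, the ratio $1/2$ is optimal, as shown by
Assadi, Jiang, and Xiang~\cite{ajx}. If the order is uniformly random, a
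sequence of improvements~\cite{kmm,bernstein,ab} led to the
$(1-\epsilon)$-approximation of Farhadi, Hajiaghayi, and
Mahdavi~\cite{fhm}. Their theorem raises the question of whether this
power belongs to random order or to matching:
\begin{quote}
\emph{How well can a packing LP be approximated in a random-order
stream, and what structure allows a $(1-\epsilon)$-approximation in one
pass?}
\end{quote}
We answer the first part exactly. The \emph{ratio} of an algorithm is
the worst case, over inputs, of its expected value divided by $\omega$.
The expectation is over the order and the algorithm's coins. All passes
use the same order, and the number of columns is known. Input numbers
are rationals with $B$-bit numerators and denominators. For independent
uniform variables $\xi_1,\xi_2,\dots$ on $[0,1]$, let
\[
 U(t)=\sum_{i\ge0}\Pr[\xi_1+\dots+\xi_i\le t].
\]
Thus $U(1)=e$, $U(2)=e^2-e$, and $U(p)\ge2p$ by Wald's identity.

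\begin{theorem}[Main result]\label{thm:main}
Let $p\ge1$ be an integer and let $0<\epsilon<1$.
\begin{enumerate}[label=(\alph*),itemsep=1pt,topsep=3pt]
\item A polynomial-time $p$-pass algorithm achieves the ratio
$1-1/U(p)-\epsilon$ on all packing LPs in random order. It stores
$O(pn\log(2n)(B+\log n)/\epsilon^6)$ columns.
\item For large $n$, every $p$-pass algorithm with ratio
$1-1/U(p)+\epsilon$ uses $2^{\Omega_{p,\epsilon}(n)}$ bits.
\end{enumerate}
\end{theorem}

The optimal ratios for one, two, and three passes are about $0.632$,
$0.786$, and $0.850$. For the second part of the question, define the
\emph{sparsity} of a column as its number of nonzero entries, and its
\emph{aspect ratio} as the largest quotient of two such entries.

\begin{theorem}[A one-pass scheme]\label{thm:scheme}
Fix $k$, $W$, and $\epsilon>0$. For packing LPs with arbitrary values
whose columns have sparsity at most $k$ and aspect ratio at most $W$, a
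polynomial-time one-pass algorithm achieves the ratio $1-\epsilon$ in
random order. It stores $O_{k,W,\epsilon}(n\log(2n))$ columns.
\end{theorem}

This covers weighted fractional matching in hypergraphs of any fixed
rank. Both hypotheses are needed.

\begin{theorem}[Limits of one-pass schemes]\label{thm:limits}
The following hold for one-pass algorithms in random order.
\begin{enumerate}[label=(\alph*),itemsep=1pt,topsep=3pt]
\item For all $c,\epsilon>0$, the ratio $1-1/e+\epsilon$ requires more
than $n^c$ bits on columns of sparsity $O_{c,\epsilon}(\log n)$ and
aspect ratio at most $2$.
\item For an absolute constant $\epsilon_0>0$ and infinitely many $n$,
the ratio $1-\epsilon_0$ requires $n^{1+\Omega(1/\log\log n)}$ bits on
columns of sparsity at most $3$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:main}(a) also applies to integral matching
in general graphs.

\begin{corollary}\label{cor:matching}
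For integer weights in $[1,2^B]$, maximum-weight matching in general
graphs can be approximated with ratio $1-\epsilon$ in
$\lceil1/(2\epsilon)\rceil+1$ random-order passes and
$n\cdot\poly(B,\log n,1/\epsilon)$ bits.
\end{corollary}

Our guarantees are in expectation. The constant in
Theorem~\ref{thm:scheme} is very large, and the algorithm of
Corollary~\ref{cor:matching} takes exponential time on nonbipartite
graphs. We leave open whether sparsity two with unbounded aspect ratio
admits a one-pass scheme.

\subsection{Related work}
\paragraph{One pass, random order.}
The closest work is~\cite{fhm}, which treats matching in general graphs
and succeeds with high probability. Theorem~\ref{thm:scheme} extends the
bipartite case of that result, in expectation. Packing LPs in random
order have mostly been studied with irrevocable decisions. There the
ratio $1-\epsilon$ is known when each capacity exceeds the demand of any
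one request by a factor $\Omega(\epsilon^{-2}\log k)$~\cite{krtv}. We
make no such assumption, but we keep a short list of columns and decide
at the end, as in the shortlist model of~\cite{ass}.

\paragraph{Multiple passes.}
In adversarial order, packing LPs can be approximated in a number of
passes that grows with $\log n$~\cite{bks}, and low-dimensional LPs can
be solved exactly~\cite{akz}. Matching has
$(1-\epsilon)$-approximations in $O(\epsilon^{-1}\log n)$
passes~\cite{ag,assadi}. The best bounds we know that are independent of
$n$ are $O(\epsilon^{-2})$ for unweighted graphs~\cite{alt,chen} and
$O(\epsilon^{-2}\log(1/\epsilon))$ for weighted general
graphs~\cite{chen}. The space bound of Corollary~\ref{cor:matching} is
impossible in one random-order pass~\cite{ab}.

\paragraph{Tools.}
Storing the violators of a stable solution goes back to
Clarkson~\cite{clarkson} and was used for random-order matching by
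Bernstein~\cite{bernstein}. We use the multiplicative updates of Garg
and K\"onemann~\cite{gk} and the halving rule~\cite{littlestone}. From
\cite{fhm} we take the plan of fixing selection rules in a short prefix,
and the idea of estimating a local rule by inclusion--exclusion with a
polynomial degree cutoff. We combine these with greedy
filtering~\cite{lmsv}, a shrinking step in the spirit of hypergraph
containers~\cite{bms,st}, vertex hashing~\cite{akl}, and weight
classes~\cite{gp}. The lower bounds use Shamir's secret
sharing~\cite{shamir} and a pointer-chasing argument in the style
of~\cite{nw}. They hide useful columns among useless ones, as
in~\cite{gkk,ab}.

\subsection{Technical overview}
\paragraph{Why one dual solution is not enough.}
A prefix of the stream suffices to find row prices that few columns
violate, and the algorithm can then afford to store every later
violator. But the stored columns change the prices. Under the new
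prices, some columns that were discarded earlier become valuable. The
question is how quickly this can happen.

\paragraph{Idea 1: Where does the ratio come from? A renewal inequality.}
We save the prices at a constant number of times and store the violators
of every saved vector. Call an optimum column \emph{recognized} once it
violates a saved vector. If the stored columns have value $\rho\omega$,
then a $1-\rho$ fraction of the optimum is always recognized but not
stored. A recognized column is stored after a uniform delay, and another
must then take its place. This is a renewal process. By time $p$ it has
stored a fraction $(1-\rho)(U(p)-1)$ of the optimum, and this fraction
cannot exceed $\rho$.

\paragraph{Idea 2: Why is that optimal? Secret sharing.}
We hide each optimum column among exponentially many decoys. It is
identified by a secret whose shares are carried by the optimum columns
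of smaller index. Each captured column unlocks exactly one more, which
forces the same renewal process on every algorithm. Privacy of the
shares gives the information bound. Their reconstruction property lets
us write constraints that every planted solution satisfies but that make
the decoys useless.

\paragraph{Idea 3: Why do sparse columns help? Greedy on a hidden set.}
For sparse columns, a constant number of greedy passes solves the LP,
each on a set of rows defined locally by the earlier passes. In one pass
this set is hidden, because it depends on columns that are still to
come. We run greedy on a known superset instead. Either many of the
chosen columns lie in the hidden set, which is progress, or noisy
estimates let us shrink the superset. Columns that share two rows with a
chosen column are handled by merging those rows and recursing.

\subsection{Organization}
Section~\ref{sec:prelim} sets up the model. Sections~\ref{sec:upper}
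and~\ref{sec:lower} prove the two parts of Theorem~\ref{thm:main},
together with Corollary~\ref{cor:matching} and
Theorem~\ref{thm:limits}(a). Section~\ref{sec:sparse} proves an additive
form of Theorem~\ref{thm:scheme}, using an estimate from
Section~\ref{sec:estimation}. Section~\ref{sec:reductions} derives the
general form. Section~\ref{sec:three} proves
Theorem~\ref{thm:limits}(b).

\section{Preliminaries}\label{sec:prelim}
\paragraph{Programs and algorithms.}
We write $\opt(S)$ for the optimum over a set $S$ of columns and fix an
optimal solution $x^*$ of the whole input. An algorithm must return a
feasible solution supported on input columns; any other answer has value
zero. Our algorithms store a set $S$ and return an optimal solution on
it. Space refers to the state kept between arrivals. In our algorithms
this consists of the stored columns and a comparable number of words.

\paragraph{Information.}
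We use the chain rule for mutual information $I(\cdot\,;\cdot)$ and
three further standard facts. If $X_1,\dots,X_K$ are independent, then
$\sum_jI(X_j;Z)\le H(Z)$. By Pinsker's inequality, the law of $(X,Z)$ is
within total variation distance $\sqrt{I(X;Z)}$ of the product of its
marginals. If this distance is at most $\eta\le1/2$ and $X$ has $2^d$
possible values, then $I(X;Z)=O(\eta(d+\log(1/\eta)))$.

\subsection{Arrival times}
Give column $e$ an independent uniform time $t_e\in[0,1)$. Over $p$
passes it appears at the times $t_e,t_e+1,\dots,t_e+p-1$. As
in~\cite{fhm}, an algorithm that knows the stream length can simulate a
division of $[0,1)$ into \emph{windows} by drawing their sizes from the
multinomial distribution. A uniform time inside a window with $\ell$
columns is simulated by a uniform choice among its $\ell+1$ gaps.

\section{Arbitrary packing programs}\label{sec:upper}
This section proves Theorem~\ref{thm:main}(a) and
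Corollary~\ref{cor:matching}. Let $\mu$ be the probability measure on
columns given by $\mu_e=w_ex_e^*/\omega$, so that
$\opt(S)\ge\mu(S)\omega$ for every $S$.

\subsection{The renewal lemma}
\begin{definition}[Flagging rule]
A \emph{flagging rule} with error $\gamma$ and mistake bound $M$ maps
each sequence $S$ of input columns to a set $F(S)$ of \emph{flagged}
columns. Whether $e\in F(S)$ is a deterministic function of $e$ and $S$.
We require the following.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em,itemsep=1pt,topsep=3pt]
\item No column of $S$ belongs to $F(S)$.
\item $\mu(F(S))\ge1-\opt(S)/\omega-\gamma$.
\item In any sequence, at most $M$ columns are flagged by the part of
the sequence before them.
\end{enumerate}
\end{definition}

\begin{algobox}[!tb]
\small
\textbf{Input:} a flagging rule $F$ and a window length $\delta$ with
$1/\delta$ an integer.\\
\textbf{Maintained:} the sequence $S_t$ of columns stored before time
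$t$. Write $F_t=F(S_t)$.
\begin{enumerate}[leftmargin=1.6em,itemsep=2pt,topsep=3pt]
\item For $j=1,\dots,p/\delta$, draw an independent uniform time
$\tau_j$ in $I_j=[(j-1)\delta,j\delta)$. The set $F_{\tau_j}$ is
\emph{saved} at time $j\delta$.
\item When an unstored column $e$ appears at time $t$, store it if it
belongs to $F_t$ or to a saved set. In the first case call $e$ a
\emph{mistake}.
\end{enumerate}
\caption{The algorithm for arbitrary packing programs. A saved set is
represented by the length of a prefix of the stored sequence.}
\label{alg:renewal}
\end{algobox}

\begin{lemma}[Renewal lemma]\label{lem:renewal}
The final set $S$ of Algorithm~\ref{alg:renewal} satisfies
\[
 \E\opt(S)\ge\Big(1-\frac1{U(p)}-\gamma-2\delta\Big)\omega,
 \qquad \E|S|\le M(1+p/\delta^2).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: leaving one column out.}
For a column $e$, run the algorithm without $e$, keeping the other
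arrival times and all $\tau_j$. Let $F^e_t$ be the flagged sets of this
run, and put
\[
 s_e=\min\{j\delta:\ e\in F^e_{\tau_j}\}\in[\delta,\infty].
\]
Then $s_e$ is independent of $t_e$. The two runs coincide until $e$ is
stored. Hence $e$ is stored no later than its first appearance after
time $s_e$.

\emph{Step 2: the value.}
Put $\rho=\E\opt(S)/\omega$. Let $r$ be the distribution function of
$u=s_e-\delta\ge0$ when $e$ is drawn from $\mu$, and write
$Tf(t)=\int_{t-1}^tf$. Then $Tr(t)=\E\min\{1,(t-u)_+\}$. A column
appears in a given interval of length $\ell$ with probability
$\min\{1,\ell\}$, so Step~1 gives
\begin{equation}\label{eq:captured}
 \rho\ge\E\mu(S)\ge Tr(p)-\delta.
\end{equation}
Now let $t\in I_j$ and suppose $e\in F_{\tau_j}$. By (F1), $e$ is not
stored at time $\tau_j$, so the two runs still agree. Thus
$s_e\le j\delta$, which gives $u\le t$. Also $e$ has not appeared in
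$[s_e,(j-1)\delta)$, an interval of length at least $t-u-2\delta$.
Therefore $\E\mu(F_{\tau_j})\le r(t)-Tr(t)+2\delta$. By (F2),
\[
 r(t)\ge\kappa+Tr(t)\quad(0\le t<p),\qquad
 \kappa=1-\rho-\gamma-2\delta.
\]
The operator $T$ is monotone and $U=\sum_{i\ge0}T^i\one_{[0,\infty)}$.
Iterating the inequality gives $r\ge\kappa U$ on $[0,p)$. Since
$TU(p)=U(p)-1$, inequality~\eqref{eq:captured} yields
$\rho\ge\kappa(U(p)-1)-\delta$. Solving for $\rho$ proves the first
bound.

\emph{Step 3: the number of stored columns.}
Fix $e$ and $j$. Condition on the times of the other columns and on
$\tau_1,\dots,\tau_{j-1}$. This determines whether $s_e\ge j\delta$. It
also determines $\Theta=\{t\in I_j:e\in F^e_t\}$, because $F_{\tau_j}$
is saved only at the end of $I_j$. Suppose $s_e\ge j\delta$. Then
$s_e=j\delta$ has probability $|\Theta|/\delta$. With probability
$|\Theta|$ the column appears at a time in $\Theta$. In that case it is
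stored by that time, and it is a mistake because no saved set contains
it yet. Hence
\[
 \Pr[s_e=j\delta]\le\Pr[e\text{ is a mistake}]/\delta.
\]
Every stored column is a mistake or has $s_e<\infty$. Sum over $j$ and
$e$ and use (F3).
\end{proof}

If the algorithm stops storing after $M(1+p/\delta^2)/\delta$ columns,
its space bound becomes deterministic. By Markov's inequality the ratio
drops by at most $\delta$.

\subsection{Two flagging rules}
\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Scale each column and its value so that $\|a_e\|_\infty=1$, and let
$\theta\le1/4$. The empty sequence flags every column. The first stored
column sets a \emph{target} $v$ equal to its value. The rule maintains
$z\in\mathbb R^n$, initially $\one$, and flags $e$ when
\[
 v\,\langle a_e,z\rangle<w_e\|z\|_1 .
\]
While some stored column is flagged, take the first such column $e$ and
multiply each $z_i$ by $1+\theta a_{e,i}$. After
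$\lceil n\ln(2n)/\theta^2\rceil$ updates with one target, multiply $v$
by $1+\theta$ and reset $z$ to $\one$.

Consider a target that is about to be raised. Let $x_e$ count its
updates with column $e$, and let
$\ell=\|\sum_ex_ea_e\|_\infty\ge\ln(2n)/\theta^2$. An update with $e$
multiplies $\|z\|_1$ by at most $1+\theta w_e/v$. Hence
\[
 (1+\theta)^\ell\le\|z\|_1\le n\exp\Big(\frac\theta v\sum_ew_ex_e\Big).
\]
The feasible solution $x/\ell$ thus has value at least $(1-2\theta)v$.
So at all times
$v\le\frac{1+\theta}{1-2\theta}\opt(S)\le(1+6\theta)\opt(S)$. It follows
that there are $O((B+\log n)/\theta)$ targets. The loop therefore ends,
which gives (F1). Each mistake causes an update, so (F3) holds with
$M=O(n\log(2n)(B+\log n)/\theta^3)$. Finally, feasibility of $x^*$ gives
$\sum_{e\notin F(S)}w_ex_e^*\le v$, which is (F2) with $\gamma=6\theta$.
Apply Lemma~\ref{lem:renewal} with
$\theta=\delta=1/\lceil9/\epsilon\rceil$.
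\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matching}]
Lemma~\ref{lem:renewal} holds unchanged when columns are edges,
$\opt(S)$ is the maximum weight of a matching in $S$, and $x^*$ is a
matching. A \emph{dual} assigns nonnegative integers $y_v$ to vertices
and $z_A$ to a laminar family of odd vertex sets of size at least three.
Its cost is $\sum y_v+\sum z_A(|A|-1)/2$. It \emph{covers} $uv$ if
$y_u+y_v+\sum_{A\ni u,v}z_A\ge w_{uv}$. The covered edges of any
matching weigh at most the cost, and every edge set $S$ is covered by a
dual of cost $\opt(S)$~\cite{cm}. There are $2^{O(n(B+\log n))}$ duals
of cost at most $n2^B$.

For nonempty $S$, round $\opt(S)$ up to a power $v$ of $1+\theta$. Among
the duals of cost at most $v$ that cover $S$, flag an edge if more than
a $\theta$ fraction fail to cover it. Property (F1) is immediate.
Averaging over these duals shows that the unflagged edges of $x^*$ weigh
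at most $v/(1-\theta)$. This gives (F2) with $\gamma=4\theta$. Each
mistake raises $v$ or removes a $\theta$ fraction of the duals, so
$M=O(n(B+\log n)^2/\theta^2)$. For $p=\lceil1/(2\epsilon)\rceil+1$ we
have $1/U(p)\le\epsilon-\epsilon^2/2$. Take $\theta$ and $\delta$ to be
small multiples of $\epsilon^2$.
\end{proof}

\section{Optimality of the ratio}\label{sec:lower}
We prove Theorem~\ref{thm:main}(b), with $O(\epsilon)$ in place of
$\epsilon$. Fix a large constant $g$ and put
$N=\lceil(1+\epsilon)U(p)g\rceil$ and $h=N-g$. Fix a prime
$q>\max\{N,2^{3/\epsilon}\}$. The only growing parameter is an integer
$d$.

\subsection{The hard distribution}
For each $i$ with $g<i\le N$, choose an independent uniform polynomial
$f_i$ over $\mathbb F_q$ of degree less than $i-g$. These define a
\emph{codeword} $c=(c_1,\dots,c_N)$. The symbol $c_i$ consists of the
\emph{tag} $f_i(0)$ and the shares $f_j(i)$ for $j>\max\{i,g\}$. For
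$i\le g$ the tag is empty. Let $\Sigma_i$ be the set of all tuples over
$\mathbb F_q$ of this shape.

\begin{lemma}\label{lem:code}
\begin{enumerate}[label=(\arabic*),itemsep=1pt,topsep=3pt]
\item If $C\subseteq[g+|C|]$ and $i>g+|C|$, then $c_i$ is uniform on
$\Sigma_i$ and independent of $(c_j)_{j\in C}$.
\item If two codewords have different tags at $i$, they agree on fewer
than $i-g$ of the symbols before~$i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $j\ge i$, the symbols in $C$ contain $|C|$ values of $f_j$, and
$c_i$ contains one value at a new point. Any $|C|+1\le j-g$ values of
$f_j$ are independent and uniform. This proves~(1). Part~(2) holds
because $i-g$ shares determine $f_i$.
\end{proof}

\paragraph{Columns.}
All columns have value one. They form $N$ groups. A column of group $i$
has a \emph{label} in $\Sigma_i^d\times\{0,1\}^d$, consisting of a
symbol at each of $d$ positions and a \emph{name}. Draw an independent
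codeword for each position. The \emph{planted} column of group $i$ has
the label $\sigma_i$ formed by the $i$th symbols of these codewords and
an independent uniform name. Each group $i>g$ also has $K=2^d$
\emph{decoys} with independent uniform labels.

\paragraph{Rows.}
There is a row for each position $\pi$, each codeword $c$, and each set
$C\subseteq[N]$ with $|C|\le h$. A column of group $i$ has entry $1/h$
in this row if either of the following holds, and entry zero otherwise:
\begin{itemize}[itemsep=1pt,topsep=3pt]
\item its tag at position $\pi$ differs from the tag of $c_i$;
\item $i\in C$ and its symbol at position $\pi$ equals $c_i$.
\end{itemize}
In $O(d)$ further rows each column writes its group and label in binary,
with entries $0$ and $1/N$. There are $\Theta(d)$ rows, and the aspect
ratio is at most $N/h\le2$.

\begin{lemma}\label{lem:gap}
We always have $\omega\ge N$. With probability $1-o(1)$, for every $C$
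with $|C|\le h$, the decoys and the planted columns of the groups in $C$
have optimum at most $h/(1-\epsilon)$.
\end{lemma}
\begin{proof}
Give each planted column weight one and consider a row $(\pi,c,C)$. If
all planted tags at $\pi$ agree with $c$, at most $|C|\le h$ columns
contribute. Otherwise let $i$ be the first disagreement. By
Lemma~\ref{lem:code}(2), at most $(i-g-1)+(N-i+1)=h$ columns contribute.
The remaining rows also have load at most one.

A decoy has the planted tag of its group at more than $\epsilon d$
positions with probability at most $2^dq^{-\epsilon d}\le2^{-2d}$.
Suppose that no decoy does. Average the $d$ rows $(\pi,c,C)$ in which
$c$ is the codeword drawn for $\pi$. Each column in the statement has
average entry at least $(1-\epsilon)/h$.
\end{proof}

\subsection{What an algorithm can learn}
\paragraph{The capture schedule.}
Define a set $C$ from the arrival times of the planted columns alone.
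Start with $C=\varnothing$ and call $i$ \emph{open} if $i\le g+|C|$.
Whenever the planted column of an open index appears, add that index to
$C$. Thus $C\subseteq[g+|C|]$ throughout.

Imagine that the indices continue beyond $N$. Each capture opens one new
index. The opening time of $i$ depends only on the arrival times of
smaller indices, so the delays from opening to capture are independent
and uniform on $[0,1]$. We obtain $g$ independent renewal processes. The
number $g+|C|$ of open indices at time $p$ is a sum of $g$ independent
copies of a variable with mean $U(p)$. For large $g$, the final set
therefore has $|C|\le h$ with probability at least $1-\epsilon$.

\paragraph{From the stream to a protocol.}
Cut $[0,1)$ into $\lceil N^2/\epsilon\rceil$ equal segments. With
probability $1-\epsilon-o(1)$, the planted columns lie in different
segments and every segment has $\Omega(K)$ decoys of each group $i>g$.
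Condition on such an assignment of columns to segments. It determines
the capture schedule.

Let $X_i$ list, in order of arrival, the labels of group $i$ in the
segment of its planted column. Let $J_i$ be the position of $\sigma_i$
in this list. Fix the algorithm's coins, the sequence of groups along
the stream, and all labels outside the lists. Given
$\sigma=(\sigma_1,\dots,\sigma_N)$, the pairs $(X_i,J_i)$ are
independent. For $i>g$, the entries of $X_i$ are independent and
uniform, and $J_i$ is uniform and independent of $X_i$.

The algorithm is now a deterministic protocol in which player $i$ holds
$X_i$ and announces the memory state at the end of its segment in each
pass. Let $M_t$ be the $t$th message and $\Pi_t=(M_1,\dots,M_t)$. Let
$C_t$ be the captured set after that message. There are $pN$ messages,
and they determine the output.

\begin{lemma}\label{lem:information}
If the algorithm uses at most $2^{d/2}$ bits, then
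$\Delta_t=I(\sigma;\Pi_t\mid\sigma_{C_t})$ is at most $2^{-\Omega(d)}$
for every $t\le pN$.
\end{lemma}
\begin{proof}
A transcript restricts each list separately. So given $\sigma$ and a
transcript $\Pi$, the pairs $(X_i,J_i)$ remain independent, and the law
of the $i$th pair depends only on $(\sigma_i,\Pi)$.

We use induction from $\Delta_0=0$. Let player $i$ send $M_t$. Then
$M_t$ is independent of $\sigma$ given $(\sigma_i,\Pi_{t-1})$. The chain
rule gives
\[
 \Delta_t\le\Delta_{t-1}+I(\sigma;M_t\mid\Pi_{t-1},\sigma_{C_t}).
\]
The last term is zero if $i\in C_t$. Otherwise it is at most
$I(\sigma;M_t\mid\Pi_{t-1})=I(\sigma_i;M_t\mid\Pi_{t-1})
\le I(\sigma_i;\Pi_t)$, and we bound this quantity.

Since $i$ is not open, $\sigma_i$ is independent of $\sigma_{C_{t-1}}$
by Lemma~\ref{lem:code}(1). Hence
$I(\sigma_i;\Pi_{t-1})\le\Delta_{t-1}$. A message $M_s$ of player $i$ is
determined by $(X_i,\Pi_{s-1})$. A message of another player is
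independent of $(X_i,J_i)$ given $(\sigma_i,\Pi_{s-1})$. Therefore
\[
 I(J_i;X_i,\Pi_t)=\sum_{s\le t}I(J_i;M_s\mid X_i,\Pi_{s-1})
 \le\sum_{s<t}I(\sigma_i;M_s\mid\Pi_{s-1})\le\Delta_{t-1}.
\]
So $(\sigma_i,\Pi_t)$ is within distance $\sqrt{\Delta_{t-1}}$ of
$(X_i[J'],\Pi_t)$, where $J'$ is a fresh uniform position. The list has
$\Omega(K)$ independent uniform entries, so
$I(X_i[J'];\Pi_t)=O(H(\Pi_t)/K)=O(2^{-d/2})$. Thus $(\sigma_i,\Pi_t)$ is
within distance $2^{-\Omega(d)}$ of the product of its marginals. A
label has $O(d)$ bits, and so $I(\sigma_i;\Pi_t)\le2^{-\Omega(d)}$. The
induction has only a constant number of steps.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}(b) and~\ref{thm:limits}(a)]
Consider an algorithm with at most $2^{d/2}$ bits. By passing to a basic
solution, we may assume that its output uses $O(d)$ columns. Let $i$ lie
outside the final set $C$. The name in $\sigma_i$ is uniform and
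independent of $\sigma_C$. By Lemma~\ref{lem:information}, the output
contains this name with probability $o(1)$. By Lemma~\ref{lem:gap}, the
ratio is at most
\[
 \frac h{(1-\epsilon)N}+2\epsilon+o(1)\le1-\frac1{U(p)}+O(\epsilon).
\]
Adding empty rows gives an instance with $n$ rows. Take $d=\Theta(n)$
for the first theorem, and take $p=1$ and $d=\lceil2c\log_2n\rceil$ for
the second.
\end{proof}

\section{Sparse columns with unit values}\label{sec:sparse}
In this section and the next, columns are in \emph{normal form}: each
has value one and $a_e=\sum_{i=1}^k\alpha_i\one_{v_i}$. Here $\one_v$ is
the unit vector of row $v$, the rows $v_i$ need not be distinct, and the
$\alpha_i$ belong to a fixed finite subset of $[1,W]$. In particular
$\omega\le n$. We call the pairs $(i,v)\in[k]\times[n]$ \emph{ports}.
The ports of $e$ are $(1,v_1),\dots,(k,v_k)$.

\begin{theorem}[Additive error]\label{thm:additive}
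For fixed $0<\epsilon<1/2$, a one-pass algorithm stores a set $S$ of
$O(n)$ columns in normal form with $\E\opt(S)\ge\omega-6\epsilon n$.
\end{theorem}

\subsection{Layers and the covering lemma}
\paragraph{Windows and branches.}
The $t$th window has length $\epsilon_t=\epsilon2^{-t}$. Columns
arriving after time $\epsilon$ are \emph{late}. Some decisions depend on
information that the algorithm lacks, and it then follows every option
in parallel. The parameters on a branch depend only on the fixed
constants and the options taken. Each decision has finitely many options
and each branch is finite, so the tree of branches has constant size.

We analyze one \emph{guided} branch. Its options are chosen using the
whole input and the past, but not the future arrival times. Window $t$
will \emph{fail} on this branch with probability at most $\epsilon_t$.
So with probability at least $1-\epsilon$ no window fails.

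\paragraph{Layers.}
A \emph{layer} is either a set of stored columns or the set of all
future columns that pass a fixed test. In the second case these columns
are stored as they arrive. Each layer $H$ has a constant \emph{cutoff}
$d$. Its \emph{trimmed part} $H^0$ consists of the columns all of whose
rows are used by at most $d$ columns of $H$.

\paragraph{The virtual solution.}
The layers define a vector $x$, initially zero, which the algorithm
cannot yet compute. The \emph{load} $\ell_v$ is the $v$th entry of
$\sum_ex_ea_e$. Put $h=\epsilon^2/(3kW)$ and call
$\lfloor\ell_v/h\rfloor$ the \emph{level} of $v$. Each port has a
counter and is \emph{alive} or dead. A column, or a set of ports, is
alive if all its ports are. There are two operations.
\begin{itemize}[leftmargin=*,itemsep=2pt,topsep=4pt]
\item $\mathrm{Start}(\lambda_1,\dots,\lambda_k)$ resets all counters to
zero. It makes $(i,v)$ alive exactly when $v$ has level $\lambda_i$.
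\item $\mathrm{Fill}(H)$ repeats the following step $d$ times. Every
alive column $e\in H^0$ simultaneously adds $h/d$ to $x_e$ and $1/d$ to
the counter of each of its ports. Then every port with counter at least
one dies.
\end{itemize}
Counters never exceed two, and no column of $H^0$ is alive after
$\mathrm{Fill}(H)$. The virtual state is determined by the input and the
past. It can be estimated in the following sense, as we prove in
Section~\ref{sec:estimation}.

\begin{proposition}[Estimating alive sets]\label{prop:estimate}
Condition on the past and fix $\xi>0$. After reading one window, the
algorithm can compute a number $Z_P$ for any set $P$ of at most $k$
ports, such that
\[
 \big|\E Z_P-\one[P\text{ is alive}]\big|\le\xi,\qquad
 \Var(Z_{P_1}+\dots+Z_{P_R})\le CR
\]
for all pairwise disjoint $P_1,\dots,P_R$. The constant $C$ depends only
on $k$, $\xi$, the window length, and the number and cutoffs of the
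operations so far.
\end{proposition}

\begin{definition}[View]
A \emph{view of rank $j$} consists of $j$ \emph{parts} and a set $J$ of
columns that can be recognized on arrival. Each part is a known family
of at most $n$ \emph{cells}. The cells are nonempty, pairwise disjoint
sets of ports. The ports of each column in $J$ form the union of one
cell from each part.
\end{definition}

\begin{lemma}[Covering lemma]\label{lem:cover}
For a view of rank $j\le k$ and a fixed $\eta>0$, there is a procedure
that reads a constant number of windows and fills a constant number of
layers, each consisting of $O(n)$ columns of $J$. If no window fails on
the guided branch, then some set of at most $\eta n$ rows meets every
late column of $J$ that is alive at the end.
\end{lemma}

\subsection{From covers to a near-optimal solution}
\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Put $\beta=1/\epsilon$. The \emph{type} of a column is the pair
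$(\alpha,\lambda)$ formed by its coefficients and the current levels of
its rows. The \emph{cost} of this type is
$\sum_i\alpha_ie^{\beta h\lambda_i}$. A constant number $Q$ of types
have cost below $e^\beta$. Process them in nondecreasing order of cost,
one per round. In the round for $(\alpha,\lambda)$, perform
$\mathrm{Start}(\lambda)$ and apply Lemma~\ref{lem:cover} with
$\eta=\epsilon/Q$. The view consists of the columns with coefficients
$\alpha$, and its cells are single ports.

Assume that no window fails. Call a column \emph{regular} if it is late
and avoids the row sets given by the lemma in all rounds. Let $\omega'$
be the total of $x^*$ on regular columns. At most $\epsilon n$ rows are
excluded and each carries $x^*$-weight at most one. So $\omega'$ is
within $\epsilon n$ of the total of $x^*$ on late columns.

\emph{Step 1: processed types disappear.}
A regular column of the current type is alive at the start of the round
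and is not alive at its end. One of its counters has therefore reached
one, and the level of that row has risen. Every change of type strictly
increases the cost. By induction, after each round no regular column has
a processed type.

\emph{Step 2: the potential.}
Let $X=\sum_ex_e$ and $Y=\sum_ve^{\beta\ell_v}$. At the start of a round
of cost $c$, Step~1 and the feasibility of $x^*$ give
\[
 c\,\omega'\le\sum_ex_e^*\sum_i\alpha_ie^{\beta\ell_{v_i}}\le Y.
\]
During the round each load grows by at most $2kWh$. Only columns that
began the round with the current type gain weight. Hence
\[
 \Delta Y\le\beta e^{\beta h(2kW+1)}c\,\Delta X
 \le\beta e^\epsilon Y\,\Delta X/\omega'.
\]
Initially $Y=n$, and at the end Step~1 gives $Y\ge e^\beta\omega'$. So
$\beta+\ln(\omega'/n)\le\beta e^\epsilon X/\omega'$, that is,
\[
 e^\epsilon X\ge\omega'-\epsilon\omega'\ln(n/\omega')
 \ge\omega'-\epsilon n.
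\]
The last bound is trivial if $\omega'=0$.

\emph{Step 3: feasibility.}
A row gains load in a round only if its initial level $\lambda_i$
satisfies $e^{\beta h\lambda_i}\le c<e^\beta$. So all loads stay below
$1+h+2kWh\le1+\epsilon$. The feasible solution $x/(1+\epsilon)$ is
supported on stored columns and has value at least
$\omega'-3\epsilon n$. Columns that are not late cost at most
$\epsilon n$ in expectation, and so do failures.
\end{proof}

\subsection{Proof of the covering lemma}
We use induction on the rank $j$. Put $\gamma=1/\lceil9k/\eta\rceil$ and
$\zeta=\gamma^{j+1}/4$. Algorithm~\ref{alg:cover} gives the procedure.

\begin{algobox}[!tb]
\small
Let $T$ be the set of all cells.
\begin{enumerate}[leftmargin=1.6em,itemsep=2pt,topsep=3pt]
\item Repeat the following, using the next two windows $t$ and $t+1$.
Abandon the branch if it has not left the loop after
$1+5k/\gamma^{k+1}$ iterations.
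 \begin{enumerate}[label=(\alph*),leftmargin=1.8em,itemsep=1pt,topsep=1pt]
 \item Put $\xi=\zeta\epsilon_{t+1}/2$. Take $C\ge1$ from
 Proposition~\ref{prop:estimate} for window $t+1$, and put
 $R=\lceil C/\xi^2\rceil$.
 \item In window $t$, build a set $N$ greedily, starting from the empty
 set. A column of $J$ is \emph{acceptable} if its cells lie in $T$, each
 of them lies in fewer than $R$ columns of $N$, and no two of them lie
 in a common column of $N$. Add every acceptable arrival to $N$.
 \item Take one of three options. \emph{Exit:} leave the loop.
 \emph{Fill:} fill $N$ with cutoff $kR$. \emph{Shrink:} choose a part
 $i$ and a positive multiple $\theta\le1$ of $\zeta$, compute the
 estimates $\hat g$ described in the text in window $t+1$, and remove
 from $T$ all cells $c$ of part $i$ with $\hat g(c)\ge\theta$.
 \end{enumerate}
\item Let $L$ be the layer of future columns that are acceptable for the
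final $N$. Fill it with cutoff $\lceil3kR/(\eta\epsilon_t^2)\rceil$.
Abandon the branch if more than $nR/\epsilon_t^2$ of its columns arrive.
\item For each two parts, split the pairs of their cells that occur
together in $N$ into $R$ matchings. For each matching, merge its pairs
into cells of one new part that replaces the two. Recurse, with accuracy
$\eta/(3k^2R)$, on the columns of $J$ that contain one of these pairs.
\end{enumerate}
\caption{The covering procedure for a view of rank $j$ and accuracy
$\eta$.}
\label{alg:cover}
\end{algobox}

The matchings in line~3 exist because a bipartite graph of maximum
degree at most $R$ has a proper edge coloring with $R$ colors. Each
defines a view of rank $j-1$. For $j=1$ there are no recursive calls.

\paragraph{Step 1: few acceptable columns remain.}
Generate window $t$ by scanning the unseen columns in random order and
including each with an independent coin of bias $q\ge\epsilon_t$. Then
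$\E|N|$ is $q$ times the expected number of columns that are acceptable
at their turn. These include every column that is acceptable at the end.
Since $|N|\le nR$, at most $nR/\epsilon_t$ such columns remain in
expectation. Window $t$ fails if more than $nR/\epsilon_t^2$ remain.
This has probability at most $\epsilon_t$.

\paragraph{Step 2: the guided options.}
Let $m_i$ count the columns of $N$ whose first $i$ cells are alive, so
that $m_0=|N|$. If $m_0\le\gamma nR$, choose \emph{Exit}. Otherwise, if
$m_j\ge\gamma^jm_0$, choose \emph{Fill}. Each port lies in at most $R$
columns of $N$. Hence trimming removes nothing, and at least
$m_j/R\ge\gamma^{j+1}n$ ports die. This can happen at most
$k/\gamma^{j+1}$ times.

In the remaining case choose \emph{Shrink}, with the least $i$ such that
$m_i<\gamma^im_0$. Then $m_{i-1}\ge\gamma^jnR$ and $m_i<\gamma m_{i-1}$.
Let $P(e)$ be the union of the first $i-1$ cells of $e$. For a cell $c$
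of part $i$ define
\[
 g(c)=\frac1R\sum_{e\in N:\,c\text{ is a cell of }e}
 \one[P(e)\text{ is alive}],\qquad
 \psi(c)=1-\frac{\one[c\text{ is alive}]}{2\gamma}.
\]
We have $0\le g\le1$ and
\[
 \sum_cg(c)\psi(c)=\frac1R\Big(m_{i-1}-\frac{m_i}{2\gamma}\Big)
 \ge\frac{\gamma^jn}2.
\]

\paragraph{Step 3: shrinking from estimates.}
Obtain $\hat g(c)$ by replacing each indicator in $g(c)$ with
$Z_{P(e)}$, clipping to $[0,1]$, and rounding down to a multiple of
$\zeta$. Two columns of $N$ share at most one cell, so the sets $P(e)$
in one sum are disjoint. Before rounding, the expected absolute error is
therefore at most $\xi+\sqrt{C/R}\le\zeta\epsilon_{t+1}$. Window $t+1$
fails if $\|\hat g-g\|_1>2\zeta n$, which has probability at most
$\epsilon_{t+1}$.

Otherwise $\sum_c\hat g(c)\psi(c)\ge\gamma^jn/4$, because
$|\psi|\le1/(2\gamma)$. The function $\hat g$ is the average of the
indicators of its $1/\zeta$ level sets. So some
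$D=\{\hat g\ge\theta\}\subseteq T$ has
$\sum_{c\in D}\psi(c)\ge\gamma^jn/4$. Choose this $\theta$. Then
$|D|\ge\gamma^jn/4$, and at most a $2\gamma$ fraction of $D$ is alive.
There are at most $4j/\gamma^j$ such iterations, so the guided branch
exits in time. Over all iterations, at most $2\gamma jn$ cells are alive
when they leave $T$.

\paragraph{Step 4: the cover.}
No port is revived during the procedure. A late column of $J$ that is
alive at the end therefore falls under one of four cases.
\begin{itemize}[leftmargin=*,itemsep=2pt,topsep=4pt]
\item It has a cell outside $T$. This is one of the at most $2\gamma jn$
cells from Step~3.
\item It has a cell that lies in $R$ columns of $N$. Since
$|N|\le\gamma nR$, there are at most $\gamma jn$ such cells.
\item Two of its cells lie in a common column of $N$. Then it belongs to
a view in line~3. By induction, at most $\eta n/3$ rows meet all these
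columns.
\item It belongs to $L\setminus L^0$. Then one of its rows exceeds the
cutoff of $L$. There are at most $\eta n/3$ such rows.
\end{itemize}
Taking one row from each cell in the first two cases adds at most
$3\gamma kn\le\eta n/3$ rows. This proves Lemma~\ref{lem:cover}.\qed

\section{Estimating alive sets}\label{sec:estimation}
We prove Proposition~\ref{prop:estimate}. Step~1 and the use of a
polynomial cutoff follow~\cite{fhm}. Here the estimator itself decays
exponentially with the degrees. This gives bounds for every set $P$,
with no exceptional rows.

\paragraph{Setting.}
Let $\mathcal H$ be the disjoint union of the layers filled so far. A
\emph{site} $s$ is a pair of a layer and a row. Let $\deg s$ be the
number of columns of that layer using that row, and let $d_s$ be the
cutoff of the layer. For $G\subseteq\mathcal H$, let $V(G)$ be the set
of sites touched by $G$. Call $G$ \emph{light} if it has at most $d_s$
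elements at each site $s$. Two elements are adjacent if they share a
row.

\paragraph{Step 1: expansion.}
For light $G$, let $f_P(G)$ indicate that $P$ is alive when the
operations are run on $G$ in place of the trimmed layers. Put
$\hat f_P(G)=\sum_{G'\subseteq G}(-1)^{|G\setminus G'|}f_P(G')$. A step
of an operation passes information only between rows of a common column.
So an element of $G$ beyond a constant distance in $G$ from the rows of
$P$ affects none of the values $f_P(G')$. If such an element exists,
then $\hat f_P(G)=0$. Light sets have bounded degree. Hence there is a
constant $b$ such that $\hat f_P(G)$ vanishes unless $G$ is \emph{rooted
at $P$}: it is light, has at most $b$ elements, and each of its
components contains a row of $P$. By inclusion--exclusion,
\begin{equation}\label{eq:expansion}
 \one[P\text{ is alive}]=\sum_{G\text{ rooted at }P}\hat f_P(G)
 \prod_{s\in V(G)}\one[\deg s\le d_s],\qquad|\hat f_P(G)|\le2^b.
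\end{equation}

\paragraph{Step 2: a counting bound.}
Fix $0<\theta<1$ and put
$\wt_\theta(G)=\prod_{s\in V(G)}\theta^{\deg s}$. Consider the sets $G$
with at most $b$ elements all of whose components meet a given set of at
most $k$ rows. Their total weight is bounded by a constant. Indeed, each
such $G$ can be revealed in at most $kb$ steps. A step picks a new site
at a row already reached, among constantly many, and reveals the
elements of $G$ at that site. A site of degree $D$ offers at most
$(D+1)^b$ choices and contributes the factor $\theta^D$. The product
$(D+1)^b\theta^D$ is bounded.

\paragraph{Step 3: the estimator.}
Let $q$ be the window length divided by $kb+1$. The window samples the
unseen columns of the layers independently. Fresh coins of the same bias
do so for the stored ones. By thinning and labeling this sample we
obtain $kb+1$ independent samples $\mathcal S_0,\dots,\mathcal S_{kb}$,
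each of rate $q$.

Put $\theta=\sqrt{1-q}$. The sequences $(\theta^DQ(D))_{D\ge0}$, with
$Q$ a polynomial, are uniformly dense among the sequences that tend to
zero. To see this, let a summable sequence $(u_D)$ annihilate all of
them. Then every derivative of $\sum_Du_Dz^D$ vanishes at $z=\theta$,
inside the unit disc. So $u=0$, and the Hahn--Banach theorem applies.
Thus for each cutoff $d$ and each $0<\xi'\le1$, some polynomial $Q$
satisfies
\begin{equation}\label{eq:cutoff}
 \big|(1-q)^DQ(D)-\one[D\le d]\big|\le\xi'\theta^D\qquad(D\ge0).
\end{equation}
Write $Q(D)=\sum_i\phi_d(i)\binom Di\big(\frac q{1-q}\big)^i$, where
$\phi_d$ has finite support. For $X\sim\mathrm{Bin}(D,q)$ we get
$\E\phi_d(X)=(1-q)^DQ(D)$ and $\E\phi_d(X)^2=O(\theta^D)$.

For $G$ rooted at $P$, list its sites as $s_1,s_2,\dots$ in a fixed
order, and let $X_t$ be the degree of $s_t$ in $\mathcal S_t$. If $G$
involves $u$ distinct columns, put
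\[
 Z_{P,G}=\hat f_P(G)\,q^{-u}\,
 \one[\text{these columns lie in }\mathcal S_0]
 \prod_t\phi_{d_{s_t}}(X_t),\qquad Z_P=\sum_GZ_{P,G}.
\]
This can be computed from the samples in polynomial time.

\paragraph{Step 4: bias and variance.}
Both terms in~\eqref{eq:cutoff} have absolute value at most
$C_0\theta^D$, for a constant $C_0\ge1$ independent of $\xi'$. Comparing
$\E Z_P$ with~\eqref{eq:expansion} one factor at a time bounds the bias
by $2^bkb\,C_0^{kb}\xi'\sum_G\wt_\theta(G)$. By Step~2 this is at most
$\xi$ for small $\xi'$.

Next put $\vartheta=\sqrt\theta$, so that
$(\E Z_{P,G}^2)^{1/2}=O(\wt_\vartheta(G))$. The variables $Z_{P,G}$ and
$Z_{P',G'}$ are independent unless some column at a site of $G$ uses a
row $v$ of $G'$. There are at most $k\sum_{s\in V(G)}\deg s$ choices for
$v$. For fixed $v$, the total of $\wt_\vartheta(G')$ over pairs
$(P',G')$ with $P'\in\{P_1,\dots,P_R\}$ is bounded. To see this, first
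choose the component of $G'$ that contains $v$, using Step~2. The set
$P'$ has a port on a row of this component, so disjointness leaves at
most $k^2b$ choices for it. Then choose the other components, using
Step~2 again. By the Cauchy--Schwarz inequality,
\[
 \Var\sum_{i\le R}Z_{P_i}\le\sum_{i\le R}\ \sum_{G\text{ rooted at }P_i}
 O\Big(\wt_\vartheta(G)\sum_{s\in V(G)}\deg s\Big)=O(R).
\]
The last step is Step~2 with $\sqrt\vartheta$ in place of $\theta$.\qed

\section{Arbitrary values and small optima}\label{sec:reductions}
We now deduce Theorem~\ref{thm:scheme}, with error $O(\epsilon)$, from
Theorem~\ref{thm:additive}. The copies of the algorithm below share one
simulated clock. At the end we solve the LP on all stored columns.

\subsection{From additive to relative error}
Suppose that the columns are in normal form. For each power of two
$n'<n$, map the rows to $n'$ buckets by a pairwise independent hash
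function and treat each bucket as one row. For $n'=n$ keep the original
rows. Normal form is preserved, and a solution of a hashed program is
feasible for the original.

The total load of $x^*$ is at most $kW\omega$. Suppose
$n'\ge k^2W\omega/\epsilon^2$ and fix a column. By Markov's inequality,
with probability at least $1-\epsilon$ each of its rows shares its
bucket with other rows of total load at most $\epsilon$. Restrict $x^*$
to such columns and divide by $1+\epsilon$. The hashed optimum thus has
expectation at least $(1-2\epsilon)\omega$. Since $\omega\ge1/(kW)$, the
least such $n'$, or $n$ if there is none, is at most
$2k^2W\omega/\epsilon^2$. Run Theorem~\ref{thm:additive} on every
program with accuracy $\epsilon^3/(12k^2W)$. This gives the ratio
$1-3\epsilon$ and stores $O(n)$ columns in total.

\subsection{Removing the unit values}
\paragraph{Blocks.}
Scale each column and its value so that its nonzero entries lie in
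$[1,W]$. Put $b=\lceil2kW/\epsilon^2\rceil$, and let class $j$ contain
the values in $[b^j,b^{j+1})$. Omit the classes in one random residue
modulo $\lceil1/\epsilon\rceil$. This loses at most $\epsilon\omega$ in
expectation. The other classes form \emph{blocks} of consecutive
classes.

Within a block the values have bounded quotients. After scaling, they
equal one and the nonzero entries lie between $k$ and a constant. Split
one entry to get exactly $k$ terms, and round the terms up to powers of
$1+\epsilon$. This gives normal form at the cost of a factor
$1+\epsilon$. Run the preceding algorithm on each block.

Discard a block once its whole range lies below $\epsilon w_{\max}/(nW)$,
where $w_{\max}$ is the largest value seen. Since $\sum_ex_e^*\le n$ and
$\omega\ge w_{\max}/W$, this loses at most $\epsilon\omega$. Only
$O(\log(2n))$ nonempty blocks remain at any time. The copy for a block
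can be created when its first column arrives.

\paragraph{Merging the block solutions.}
Go through the blocks in decreasing order of value. Accept the part of
each solution that avoids \emph{closed} rows, and then close every row
whose accepted load exceeds $\epsilon$. All loads stay at most
$1+\epsilon$. Suppose that row $v$ closes after a block whose range
starts at $a$. The accepted columns at $v$ have total value at least
$\epsilon a/W$. The later solutions have total value at most
$\sum_{i\ge1}a/b^i\le2a/b$ at $v$. Each column has at most $k$ rows, so
the rejected value is at most $2kW/(\epsilon b)\le\epsilon$ times the
accepted value. Dividing by $1+\epsilon$ gives a feasible solution of
expected value $(1-O(\epsilon))\omega$. This proves
Theorem~\ref{thm:scheme}.\qed

\section{Three entries per column}\label{sec:three}
We prove Theorem~\ref{thm:limits}(b). A few rows of large capacity
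encode a secret $\sigma\in\{\pm1\}^d$, and the secret determines which
of exponentially many matchings is useful. We first construct the
matchings.

\subsection{Triples that test a long string}
A \emph{literal} is a pair $(j,z)\in[d]\times\{\pm1\}$. It is true under
$u\in\{\pm1\}^d$ if $u_j=z$. Fix a large constant $s$, put
$s_\ell=2^\ell s$, and let $L$ be least with $s_L\ge100d$. A \emph{word}
consists of a \emph{head} of $s$ literals and, for each
$1\le\ell\le L$, a block of $2s_\ell$ literals. There are
$Q=2^{\Theta(d\log d)}$ words.

A word is \emph{$u$-true} if every literal in its head is true under
$u$. There are $Q'=2^{-s}Q$ such words. It is \emph{$u$-typical} if, in
addition, the number of true literals in each block $\ell$ is within
$s_\ell^{3/4}$ of $s_\ell$. For large $s$, Hoeffding's inequality shows
that all but a fraction $\eta=10^{-5}$ of the $u$-true words are
$u$-typical.

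\begin{lemma}\label{lem:triples}
For each $u$ there is a set $M_u$ of $\lceil Q'/6\rceil$ triples of
$u$-typical words, no two of which agree in any coordinate, with the
following property. If $\sigma$ differs from $u$ in at least $d/4$
places, then no triple of $M_u$ consists of $\sigma$-typical words.
\end{lemma}
\begin{proof}
Draw independent uniform lists $S^i_\ell\in[d]^{s_\ell}$ for
$i\in\{1,2,3\}$ and $0\le\ell\le L$. Build word $i$ as follows, with
truth referring to $u$. Its head consists of the true literals at the
indices in $S^i_0$. In block $\ell$, mark each slot true or false by a
fair coin. Fill the true slots with true literals at the indices in the
two lists $S^{i'}_{\ell-1}$ with $i'\ne i$. Fill the false slots with
false literals at the indices in $S^i_\ell$. Use fresh uniform indices
if the lists run out. Word $i$ reads each list at most once, so it is a
uniform $u$-true word.

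Let $D_\sigma(S)$ count the entries of a list $S$ at which $u$ and
$\sigma$ differ. Call an outcome \emph{good} if its words are
$u$-typical and $D_\sigma(S^1_L)\ge s_L/8$ for every $\sigma$ as in the
statement. This has probability at least
$1-3\eta-2^de^{-s_L/32}\ge1/2$. A random triple agrees with a given one
in some coordinate with probability at most $3/Q'$. So we can greedily
choose $\lceil Q'/6\rceil$ good outcomes with no such agreement.

Suppose that the words of a good outcome are also $\sigma$-typical. The
heads give $D_\sigma(S^i_0)=0$. In block $\ell$ of word $i$, the number
of literals true under $\sigma$ minus the number true under $u$ is at
most $2s_\ell^{3/4}$. This difference equals the number of disagreements
in the false slots minus the number in the true slots. The numbers of
true and false slots are within $s_\ell^{3/4}$ of $s_\ell$. Hence
\[
 D_\sigma(S^i_\ell)\le\sum_{i'\ne i}D_\sigma(S^{i'}_{\ell-1})
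 +4s_\ell^{3/4}.
\]
By induction
$D_\sigma(S^1_L)/s_L\le4\sum_{\ell\ge1}s_\ell^{-1/4}<1/8$ for large $s$.
So $\sigma$ differs from $u$ in fewer than $d/4$ places.
\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of Theorem~\ref{thm:limits}(b)]
By the Gilbert--Varshamov bound there is a code
$\mathcal C\subseteq\{\pm1\}^d$ with distance at least $d/4$ and size at
least $2^{d/6}$. Draw $\sigma$ uniformly from $\mathcal C$. The rows are
three copies of every word, of capacity one, and the $2d$ literals, of
capacity $b=\lceil3Q/d\rceil$. Dividing each row by its capacity gives
our standard form. All values and nonzero entries are one before this
division. The columns are of three kinds.
\begin{itemize}[leftmargin=*,itemsep=2pt,topsep=4pt]
\item For each $j$, a \emph{key} uses the literal $(j,\sigma_j)$.
\item For each word row and each literal in its head, a \emph{connector}
uses both.
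\item For each $u\in\mathcal C$ and each triple in $M_u$, a
\emph{candidate} uses the three words, one from each copy. Each
candidate is present independently with probability $1/2$.
\end{itemize}
The sets $M_u$, $u\in\mathcal C$, are disjoint by
Lemma~\ref{lem:triples}.

\emph{The gap.}
Put $A=db+3(Q-Q')$. The keys can fill the true literals. Connectors can
fill every word row that is not $\sigma$-true, each row spreading its
unit equally over the false literals in its head. By symmetry each false
literal receives at most $b$. The candidates in $M_\sigma$ use none of
these rows. So $\omega$ is at least $A$ plus the number of present
candidates in $M_\sigma$.

Now put price one on the true literals and on the word rows that are not
$\sigma$-typical. This costs at most $A+3\eta Q'$. By
Lemma~\ref{lem:triples} it covers every column outside $M_\sigma$. Hence
a solution has value at most $A+3\eta Q'$ plus the number of candidates
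in $M_\sigma$ that it uses.

\emph{The information bound.}
Assign arrival times also to absent candidates, and call a column
\emph{early} if its time is below $1/100$. Fix the times, the
algorithm's coins, the early keys, and the presence bits of the
candidates that are not early. With probability $1-o(1)$ there are at
most $d/50$ early keys, and they leave $\sigma$ uniform on at least
$2^{d/10}$ codewords. Assume this.

Let $Y_u$ be the presence bits of the early candidates in $M_u$. Let $Z$
be the memory state at time $1/100$ together with the stream length. The
$Y_u$ are independent, and $(Z,(Y_u)_u)$ is independent of $\sigma$. If
the algorithm uses at most $n2^{d/20}$ bits, then
\[
 I(Y_\sigma;Z\mid\sigma)\le2^{-d/10}H(Z)=o(Q').
\]
The output is determined by $(Z,\sigma)$. If it is valid and uses
$\kappa$ early candidates of $M_\sigma$, then $\kappa$ specified bits of
$Y_\sigma$ equal one. Set $\kappa=0$ if it is invalid. Revealing
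validity takes one bit, so
$\E\kappa\le I(Y_\sigma;Z\mid\sigma)+1=o(Q')$.

The expected number of present early candidates in $M_\sigma$ is at
least $Q'/1200$. The expected gap between $\omega$ and the value of the
output is therefore at least $Q'/1200-3\eta Q'-o(Q')\ge Q'/2000$. As
$\omega\le db+3Q\le7Q$, the ratio is at most $1-2^{-s}/14000$. Finally,
$n=3Q+2d$ gives $2^{d/20}=n^{\Omega(1/\log\log n)}$.
\end{proof}

\section*{AI use and verification}
This paper was written by an AI model. Its proofs have not been formally
verified.

\begin{thebibliography}{99}\small
\bibitem{ass} S.~Agrawal, M.~Shadravan, and C.~Stein. Submodular
secretary problem with shortlists. \emph{ITCS}, 2019.
\bibitem{ag} K.~J. Ahn and S.~Guha. Access to data and number of
iterations: dual primal algorithms for maximum matching under resource
constraints. \emph{ACM Trans. Parallel Comput.}, 2018.
\bibitem{assadi} S.~Assadi. A simple $(1-\epsilon)$-approximation
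semi-streaming algorithm for maximum (weighted) matching. \emph{SOSA},
2024.
\bibitem{ab} S.~Assadi and S.~Behnezhad. Beating two-thirds for
random-order streaming matching. \emph{ICALP}, 2021.
\bibitem{ajx} S.~Assadi, M.~Jiang, and M.~Xiang. Semi-streaming matching
in a single pass II: greedy is optimal. arXiv:2607.14656, 2026.
\bibitem{akz} S.~Assadi, N.~Karpov, and Q.~Zhang. Distributed and
streaming linear programming in low dimensions. \emph{PODS}, 2019.
\bibitem{akl} S.~Assadi, S.~Khanna, and Y.~Li. The stochastic matching
problem with (very) few queries. \emph{EC}, 2016.
\bibitem{alt} S.~Assadi, S.~C. Liu, and R.~E. Tarjan. An auction
algorithm for bipartite matching in streaming and massively parallel
computation models. \emph{SOSA}, 2021.
\bibitem{bms} J.~Balogh, R.~Morris, and W.~Samotij. Independent sets in
hypergraphs. \emph{J. Amer. Math. Soc.}, 2015.
\bibitem{bernstein} A.~Bernstein. Improved bounds for matching in
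random-order streams. \emph{ICALP}, 2020.
\bibitem{bks} S.~Bhattacharya, P.~Kiss, and T.~Saranurak. Dynamic
algorithms for packing-covering LPs via multiplicative weight updates.
\emph{SODA}, 2023.
\bibitem{chen} J.~Chen. Faster semi-streaming and dynamic approximate
maximum weight matchings in general graphs: a unified framework.
arXiv:2611.02105, 2026.
\bibitem{clarkson} K.~L. Clarkson. Las Vegas algorithms for linear and
integer programming when the dimension is small. \emph{J. ACM}, 1995.
\bibitem{cm} W.~H. Cunningham and A.~B. Marsh. A primal algorithm for
optimum matching. \emph{Math. Programming Study} 8, 1978.
\bibitem{fhm} A.~Farhadi, M.~Hajiaghayi, and M.~Mahdavi. Maximum-weight
matching in random-order streams: a one-pass
$(1-\epsilon)$-approximation. arXiv:2611.17248, 2026.
\bibitem{fkmsz} J.~Feigenbaum, S.~Kannan, A.~McGregor, S.~Suri, and
J.~Zhang. On graph problems in a semi-streaming model. \emph{Theoret.
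Comput. Sci.}, 2005.
\bibitem{gk} N.~Garg and J.~K\"onemann. Faster and simpler algorithms
for multicommodity flow and other fractional packing problems.
\emph{SIAM J. Comput.}, 2007.
\bibitem{gkk} A.~Goel, M.~Kapralov, and S.~Khanna. On the communication
and streaming complexity of maximum bipartite matching. \emph{SODA},
2012.
\bibitem{gp} M.~Gupta and R.~Peng. Fully dynamic
$(1+\epsilon)$-approximate matchings. \emph{FOCS}, 2013.
\bibitem{krtv} T.~Kesselheim, K.~Radke, A.~T\"onnis, and B.~V\"ocking.
Primal beats dual on online packing LPs in the random-order model.
\emph{STOC}, 2014.
\bibitem{kmm} C.~Konrad, F.~Magniez, and C.~Mathieu. Maximum matching in
semi-streaming with few passes. \emph{APPROX}, 2012.
\bibitem{lmsv} S.~Lattanzi, B.~Moseley, S.~Suri, and S.~Vassilvitskii.
Filtering: a method for solving graph problems in MapReduce.
\emph{SPAA}, 2011.
\bibitem{littlestone} N.~Littlestone. Learning quickly when irrelevant
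attributes abound: a new linear-threshold algorithm. \emph{Machine
Learning}, 1988.
\bibitem{nw} N.~Nisan and A.~Wigderson. Rounds in communication
complexity revisited. \emph{SIAM J. Comput.}, 1993.
\bibitem{st} D.~Saxton and A.~Thomason. Hypergraph containers.
\emph{Invent. Math.}, 2015.
\bibitem{shamir} A.~Shamir. How to share a secret. \emph{Comm. ACM},
1979.
\end{thebibliography}
\end{document}
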